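# On the Critical Resistivity of Gated Semiconductors with Interacting Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charged-trap model of the two-dimensional metal-insulator transition is solved near its critical point, with both the Coulomb repulsion between traps and their random positions retained. The independent-trap theory is shown to fail there however dilute the traps are. The resistivity is instead given by a universal function, the equation of state of a classical dipolar fluid. The critical exponents change from 1/2 to 2/3, and the trap concentration drops out of the critical amplitudes. A sharp criterion tells which trap bands behave in this way. Bounds valid at any temperature show that the density of scatterers stays far below its independent-trap value when traps are abundant.

---

The resistivity $\rho$ of Si MOS structures and other dilute two-dimensional (2D) systems falls steeply on cooling when the carrier density $n_s$ exceeds a critical value, and rises otherwise [1,2]. Altshuler and Maslov (AM) [3] ascribed the metallic behavior to hole traps in the oxide, which scatter electrons only while they are charged. For a degenerate 2D electron gas (2DEG) at fixed chemical potential, their theory makes three predictions: i) $\rho(T)$ is activated in the metallic phase; ii) $\rho\propto T^{1/2}$ at the critical gate voltage $V_g^c$, and $\rho\propto(V_g^c-V_g)^{1/2}$ below it at $T=0$; iii) $\rho$ is proportional to the trap concentration $N_t$. Feature (iii) was central to the objection of Ref. [4]: $N_t$ is uncontrolled, yet the measured critical resistivities all lie between $0.4$ and $3\,h/e^2$.

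The model has since been combined with localization [5] and evaluated numerically with realistic trap profiles and level broadening [6]. (Competing mechanisms [7] will not concern us.) In Refs. [3,5,6] the traps are occupied independently of one another. Here we remove this assumption. We find that (i) survives far enough from the transition, whereas (ii) and (iii) do not.

We keep the other premises of Ref. [3]. The traps are in equilibrium, the 2DEG screens as an ideal conductor, images in the gate are neglected, and transport obeys the Drude formula

$$\rho=\frac{h}{e^2}\,\frac{k_F\Sigma}{2\pi}\,\frac{n_+}{n_s}.\tag{1}$$

Here $\Sigma$ is the transport cross-section of a charged trap and $n_+$ is the number of such traps per unit area. Within this model, our results for $n_+$ are rigorous.

The idea is easiest to see for identical traps at a common distance $z_m$ from the 2DEG. A charged trap and its image form a dipole, and two dipoles repel as $D/r^3$, with $D=2e^2z_m^2/\epsilon_{ox}$. If charging an isolated trap gains an energy $\Delta>0$, charging stops at $n_+\sim(\Delta/D)^{2/3}$, however many traps remain. This law is known for *mobile* charges near a metal electrode [8], and correlations among remote donors are known to reduce scattering [9]. Traps, however, sit at random fixed positions, and in the AM model the density of those available for charging vanishes at the transition. We have to find out whether the law survives this, and what replaces it at finite $T$.

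Let the traps form a Poisson process, with $d\nu$ traps per unit area in an element of depth $z\le d$ and energy $E$. Here $d$ is the oxide thickness, and $\int d\nu$ is finite. The statistical weight of an isolated charged trap is

$$w=\Omega e^{-E/T},\qquad \Omega=e^{\Delta/T}.\tag{2}$$

In the AM model,

$$E=|\varepsilon_m|\frac{(z-z_m)^2}{2zz_m},\qquad \Delta=\varepsilon_t-|\varepsilon_m|-\mu+T\ln\Big(2\cosh\frac{E_Z}{T}\Big),\tag{3}$$

where $z_m=(8\pi n_s)^{-1/2}$, $|\varepsilon_m|=e^2/\epsilon_{ox}z_m$, $\varepsilon_t$ is the trap level, $\mu(T)$ is the chemical potential, and $E_Z$ is the Zeeman energy.

Two charged traps at a lateral distance $r$ interact directly and through their images. The sum of the two terms can be written as

$$\phi_{ij}=\frac{e^2}{2\epsilon_{ox}}\int_{(z_i-z_j)^2}^{(z_i+z_j)^2}\frac{ds}{(r^2+s)^{3/2}}.\tag{4}$$

The integrand is convex and decreasing. Hence, with $D_{ij}=2e^2z_iz_j/\epsilon_{ox}$,

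$$D_{ij}\,(r^2+z_i^2+z_j^2)^{-3/2}\le\phi_{ij}\le D_{ij}\,r^{-3}.\tag{5}$$

The partition function of a square of area $S$ is

$$Z=\sum_{\sigma_i=0,1}e^{-U/T}\prod_i w_i^{\sigma_i},\qquad U=\sum_{i<j}\phi_{ij}\sigma_i\sigma_j .\tag{6}$$

We denote thermal averages by brackets and averages over the traps by a bar. Since $\phi\ge0$, cutting the square into noninteracting pieces increases $F=\overline{\ln Z}$. The "pressure" $P=\lim F/S$ therefore exists and is the infimum of $F/S$ over all squares. It is convex in $\ln\Omega$, and $n_+=\partial P/\partial\ln\Omega$ for all but countably many $\Omega$, which we exclude.

To describe the critical region, we take $\nu$ to be $N_t$ times a fixed distribution with a lower edge at $E=0$. We assume that the areal density $N(E)$ of traps with energies up to $E$, and their depths, obey

$$N(E)\simeq{\rm const}\cdot N_tE^{\theta},\qquad z\to z_m\qquad(E\to0).\tag{7}$$

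Here and below, $\simeq$ means that the ratio tends to one. A sheet of identical traps has $\theta=0$. Equation (3) gives $N\simeq2N_tz_m(2E/|\varepsilon_m|)^{1/2}$, i.e., $\theta=1/2$. (The smooth drift of $z_m$ and $\varepsilon_m$ with $V_g$ affects none of the estimates.)

We introduce the thermal length $r_T=(D/T)^{1/3}$, the activity $\zeta=\int w\,d\nu$, and two dimensionless parameters:

$$\kappa(E)=N(E)\Big(\frac DE\Big)^{2/3},\qquad y=\zeta r_T^2\simeq\Gamma(1+\theta)\,\Omega\,\kappa(T).\tag{8}$$

Roughly, $\kappa(E)$ counts the available traps within the distance at which the repulsion equals $E$. The independent-trap density is $n_0=\int d\nu\,w/(1+w)$.

Our main result consists of two statements. In both, $T$, $\Delta$, and $N_t$ may vary along an arbitrary sequence.

(I) *Let $E_*=T\max(1,\ln y)$. If $E_*\to0$ and $\kappa(E_*)\to\infty$, then*

$$n_+\simeq(T/D)^{2/3}\,\Phi(y).\tag{9}$$

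*Here $\Phi(y)$ is the density of a classical 2D fluid with pair potential $r^{-3}$, at unit temperature and activity $y$. Its limiting forms are*

$$\Phi=y-\pi\Gamma(\tfrac13)y^2+O(y^3)\quad(y\to0),\qquad \Phi\simeq\Big(\frac{2\ln y}{5c}\Big)^{2/3}\quad(y\to\infty).\tag{10}$$

(II) *Let $E_0=\max(T,\Delta)$. If $E_0\to0$ and $\kappa(E_0)\to0$, then $n_+\simeq n_0$.*

Should $y$ tend to a point where $\Phi$ jumps, Eq. (9) means that the limit points of $n_+r_T^2$ lie between the two one-sided values. The first form in Eq. (10) is the convergent Mayer series [10].

The constant $c$ is defined by the theorem of Hardin and Saff [11]: the minimum of $\sum_{i<j}r_{ij}^{-3}$ over $M$ points in a unit square is $\simeq cM^{5/2}$. The triangular lattice gives $c\le c_\triangle\approx4.446$, and we shall see that $c\ge4\pi/3\approx4.19$. According to a recent preprint [12], this lattice minimizes the energy per particle at fixed density for every completely monotone function of $r^2$, so that $c=c_\triangle$. We use this only for numerical coefficients, which would otherwise be uncertain by 4%.

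In a given sample $\kappa\propto E^{\theta-2/3}$, and both $E_*$ and $E_0$ vanish as $(T,\Delta)\to(0,0)$. Thus *every approach to the critical point is described by (I) if $\theta<2/3$, and by (II) if $\theta>2/3$.* The AM model belongs to the first class for any $N_t>0$.

We begin the proof with an identity. Adding a trap at a point $x$ multiplies $Z$ by $1+wX$, where $X=\langle e^{-V/T}\rangle\le1$ and $V=\sum_j\phi_{xj}\sigma_j$. The added trap is charged with probability $wX/(1+wX)$. For a Poisson process, the mean of a sum over traps equals an integral over the added trap (the Mecke formula [13]), so that

$$n_+=\frac1S\int d^2r\int d\nu\;\overline{\Big(\frac{wX}{1+wX}\Big)}.\tag{11}$$

Let all depths be at most $z_2$, and put $D_2=2e^2z_2^2/\epsilon_{ox}$. We have $wX/(1+wX)\ge Xw/(1+w)$ and $1-X\le\sum_j\langle\sigma_j\rangle(1-e^{-\phi_{xj}/T})$. Integrating with the help of Eq. (5) gives $n_+\ge n_0(1-Bn_+)$, whence

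$$\frac{n_0}{1+Bn_0}\le n_+\le n_0,\qquad B=\pi\Gamma(\tfrac13)\Big(\frac{D_2}{T}\Big)^{2/3}.\tag{12}$$

This extends a classical inequality for repulsive fluids [14] to frozen sites.

Similarly, for any energy $\epsilon>0$ we have $X\ge e^{-\epsilon/T}\,{\rm Prob}(V\le\epsilon)$, while ${\rm Prob}(V>\epsilon)\le\sum_j\langle\sigma_j\rangle\min(1,\phi_{xj}/\epsilon)$. Therefore

$$n_+(\Delta)\ge n_0(\Delta-\epsilon)\Big[1-3\pi(D_2/\epsilon)^{2/3}\,n_0(\Delta)\Big].\tag{13}$$

Choose $z_2=d$ and $\epsilon=\eta E_0$ with a small fixed $\eta$. Since $n_0\le{\rm const}\cdot N(E_0)$, the bracket tends to one when $\kappa(E_0)\to0$. On a subsequence where $E_0/T$ is bounded, $n_0(\Delta-\epsilon)/n_0(\Delta)\ge e^{-\eta E_0/T}$. On one where $E_0/T\to\infty$, this ratio tends to $(1-\eta)^\theta$. Letting $\eta\to0$ proves (II).

For (I) we compare the traps with a fluid of mobile particles that have the same interaction. Let $P_f[a]$ be its pressure when the activity per unit area is $a\,d\nu$. Then

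$$P_f[\ln(1+w)]\le P\le P_f[w].\tag{14}$$

The upper bound is $\overline{\ln Z}\le\ln\overline Z$, because $\overline Z$ is exactly the partition function of the fluid with $a=w$.

For the lower bound we interpolate, as is done for diluted spin glasses [15]. Mix frozen traps of intensity $t\,d\nu$ with mobile particles of activity $(1-t)\ln(1+w)\,d\nu$. An extra trap changes $\ln Z$ by $\ln(1+wX)$, and a small extra activity changes it by $X$ times that activity. Hence

$$\frac{dF}{dt}=\int d^2r\int d\nu\;\overline{\big[\ln(1+wX)-X\ln(1+w)\big]}\ge0,$$

since the integrand is concave in $X$ and vanishes at $X=0$ and $X=1$. Integration from $t=0$ to $1$ completes the proof of Eq. (14).

Next, we show that only depths close to $z_m$ matter. Fix $0<\eta<1/2$. By Eq. (7), the traps with $|z/z_m-1|>\eta$ have energies above some $E_\eta>0$. Their activity $\zeta'$ satisfies

$$\zeta'r_T^2\le{\rm const}\cdot y\,T^{-\theta}e^{-E_\eta/T}=o[\min(1,y)],$$

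because $y\le e^{E_*/T}$ and $E_*\to0$. Deleting these traps lowers $P$ by at most $\zeta'$. Their share of $n_+$ is also at most $\zeta'$, which justifies evaluating $\Sigma$ at $z_m$. For the remaining traps,

$$(1-\eta)^2D\,(r^2+b^2)^{-3/2}\le\phi\le(1+\eta)^2D\,r^{-3},\qquad b=3z_m.\tag{15}$$

By passing to subsequences, it suffices to consider three cases.

(a) $y\to0$. Since $\kappa(T)\to\infty$, Eq. (8) gives $\Omega\to0$, and thus $n_0\simeq\zeta$. Moreover $Bn_0=O(y)$. Equation (12) then yields $n_+r_T^2\simeq y$, as required.

(b) $y\to y_0$, with $0<y_0<\infty$. Again $\Omega\to0$, so the ratio of the two activities in Eq. (14) tends to one uniformly. In units of $r_T$, the length $b$ tends to zero. This limit commutes with the thermodynamic one: the pressure is an infimum over squares, and in each square the partition function decreases to its $b=0$ value.

Let $\Pi(y)$ be the pressure of the $r^{-3}$ fluid, so that $\Phi=d\Pi/d\ln y$. For the potential $gr^{-3}$ the pressure is $g^{-2/3}\Pi(g^{2/3}y)$, which is continuous in $g$ and $y$. Equations (14) and (15), with $\eta\to0$, now give $r_T^2P\to\Pi(y_0)$. The same argument applies when $\Omega$ is multiplied by any constant. Convergence of convex functions implies convergence of their derivatives wherever the limit is differentiable, and Eq. (9) follows.

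(c) $y\to\infty$. We measure lengths in units of $r_*=(D/E_*)^{1/3}$, in which the Boltzmann factor of $D/r^3$ is $y^{-1/r^3}$ and $b\to0$. Let $G_\ell(g)$ be the maximum of $M-g\sum_{i<j}r_{ij}^{-3}$ over all $M$ and all positions of $M$ points in a square of side $\ell$. By the definition of $c$,

$$\lim_{\ell\to\infty}\frac{G_\ell(g)}{\ell^2}=\max_x\,(x-gcx^{5/2})=\gamma g^{-2/3},\qquad\gamma=\frac35\Big(\frac2{5c}\Big)^{2/3}.\tag{16}$$

For an upper bound on $P$, note that $\zeta r_*^2=y(\ln y)^{-2/3}\le y$. The $M$-particle term of $\overline Z$ is thus at most $y^{G'}\ell^{2M}/M!$, where $G'$ is the same maximum as $G_\ell$, but for the potential $(1-\eta)^2(r^2+b^2)^{-3/2}$. In a maximizing configuration no pair term exceeds one, since otherwise it would pay to remove a point. Hence $r^2+b^2>1/3$, or $r^2\ge(1-3b^2)(r^2+b^2)$, for every pair. For small $b$ this gives $G'\le G_\ell((1-\eta)^3)$. Summing over $M$, we get $\overline Z\le e^{\ell^2}y^{G'}$, and so

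$$\limsup\,\frac{r_*^2P}{\ln y}\le\frac{\gamma}{(1-\eta)^2}.\tag{17}$$

For a lower bound, take a configuration that realizes $G_\ell(1)$. Its points are at least a unit distance apart, by the same removal argument. Therefore $M\le4(\ell+1)^2/\pi$, and its energy is $U_0=M-G_\ell(1)\le M$.

Surround each point by a disk of radius $\eta$, and select the traps in the disks that have $E\le\eta E_*$. Their number in one disk is a Poisson variable with mean $m\simeq\pi\eta^{2+\theta}\kappa(E_*)\to\infty$, and each has $w\ge\Omega y^{-\eta}$. By Eq. (8), $m\Omega=y^{1+o(1)}$. The total weight $W$ of the selected traps in a disk thus obeys

$$\overline{\ln(1+W)}\ge[1-\eta-o(1)]\ln y .$$

Now retain in $Z$ only the states in which all charged traps are selected ones, at most one per disk. In these states $U/T\le g'U_0\ln y$, with $g'=(1+\eta)^2(1-2\eta)^{-3}$. Thus $Z\ge y^{-g'U_0}\prod(1+W)$, the product running over the disks, and

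$$F/\ln y\ge G_\ell(1)-[\eta+g'-1+o(1)]\,M,\tag{18}$$

where $o(1)$ does not depend on $\ell$.

We let $\ell\to\infty$, then go along the sequence, and finally let $\eta\to0$. Equations (16)–(18) give $r_T^2P\simeq\gamma(\ln y)^{5/3}$. The hypotheses of (I) still hold if $\Delta$ is shifted so as to multiply $\ln y$ by a positive constant. Convexity therefore allows us to differentiate, with the result $n_+r_T^2\simeq(2\ln y/5c)^{2/3}$. Both bounds apply to the fluid itself, with $b=0$ and $W=\pi\eta^2y(\ln y)^{-2/3}$. This gives the second form in Eq. (10) and completes the proof of (I).

What does this mean for the resistivity? The cross-section of Ref. [3] is $\Sigma=2.74(e^2z^2/2\epsilon^*\varepsilon_F)^{1/3}$, where $\epsilon^*$ is the effective dielectric constant of the 2DEG. For Si (001) it gives $k_F\Sigma(z_m)=1.37r_s^{1/3}$, with $r_s=(\pi n_s)^{-1/2}/a_B$ and $a_B$ the effective Bohr radius. Equations (1) and (9) become

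$$\rho\simeq3.45\,r_s^{1/3}\,\frac h{e^2}\Big(\frac{T}{|\varepsilon_m|}\Big)^{2/3}\Phi(y),\qquad y\simeq3.98\,\Omega\,N_tz_m^3\Big(\frac{|\varepsilon_m|}T\Big)^{1/6}.\tag{19}$$

This replaces Eq. (9) of Ref. [3] in the critical region. For $y\ll1$ it reduces to the activated law of that paper. The activated regime ends, however, at $\Omega\sim1/\kappa(T)$ rather than at $\Omega\sim1$. Beyond that point $N_t$ enters only through a logarithm. At $V_g^c$, where $\Omega\to2$ in zero field, we find $\rho\propto[T\ln(|\varepsilon_m|/T)]^{2/3}$ as $T\to0$.

At $T=0$ we put $\Delta=-|\varepsilon_m|\delta/2$ as in Ref. [3], with $\delta=(V_g-V_g^c)/V_g^c$. For $\delta\to0^-$,

$$n_+\simeq2.0\,n_s|\delta|^{2/3},\qquad\rho\simeq0.44\,r_s^{1/3}|\delta|^{2/3}\,h/e^2.\tag{20}$$

*The trap concentration has disappeared altogether.* Independent traps would give $n_+=2N_tz_m|\delta|^{1/2}$. A Hartree approximation, which smears the charges into a sheet and sets $4\pi e^2z_mn_+/\epsilon_{ox}=\Delta$, would give $n_+=n_s|\delta|$. Both exponents are wrong.

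The effect of a finite trap band, left open in Ref. [3], also follows. If each level is shifted by at most $\Gamma_t$, then $P$ lies between its unbroadened values at $\Delta\pm\Gamma_t$. Equation (19) therefore persists as long as $\Gamma_t\ll E_*$. At energies much below $\Gamma_t$, a box-shaped band has $\theta=3/2$, and the final approach to its edge is governed by (II).

In real devices $\kappa$ is only moderately large, and we have not determined the rate of convergence in Eq. (9). We therefore complement Eq. (12) with an upper bound that requires no critical limit. *Let all traps lie at $z_1\le z\le z_2$, with any distribution of levels for which $\zeta$ is finite. Then, at every $T$,*

$$n_+\,e^{u(n_+)/T}\le\zeta,\tag{21}$$

*where $D_1=2e^2z_1^2/\epsilon_{ox}$ and $u$ is the increasing function*

$$u(n)=\frac{5D_1}{2\sqrt\pi}\int_0^{\pi n}\frac{dt}{\sqrt t}\,(\pi n-t)\,e^{-4z_2^2t}\;\ge\;\frac{10\pi}3D_1n^{3/2}e^{-4\pi z_2^2n/5}.\tag{22}$$

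The last step is Jensen's inequality. To derive Eq. (21), we start from the identity $\prod_i(1+\lambda w_i)=Z\langle\lambda^{\sum\sigma_i}e^{U/T}\rangle$. Taking logarithms, using Jensen's inequality, and choosing $\lambda=n_+/\zeta$, we obtain

$$F/S\le n_++n_+\ln(\zeta/n_+)-\overline{\langle U\rangle}/ST.\tag{23}$$

Next, map the sample onto a unit square. The area $S$ then enters through the Poisson intensity and through the distances $r\propto\sqrt S$. The derivative with respect to the intensity involves $\ln(1+wX)\ge wX/(1+wX)$. With Eq. (11), this gives the virial inequality

$$\frac{dF}{dS}\ge n_+-\frac1{2ST}\overline{\Big\langle\sum_{i<j}\sigma_i\sigma_j\,r\partial_r\phi_{ij}\Big\rangle}.\tag{24}$$

Since $F/S$ converges, $dF/dS-F/S=d(F/S)/d\ln S$ is at most $o(1)$ along some sequence $S\to\infty$. On this sequence, Eqs. (23) and (24) yield

$$Tn_+\ln\frac\zeta{n_+}\ge\frac1S\overline{\Big\langle\sum_{i<j}\sigma_i\sigma_j\psi_{ij}\Big\rangle}-o(1),\qquad\psi=\phi-\frac r2\partial_r\phi.\tag{25}$$

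The function $\psi$ has the form (4) with the integrand $(r^2+s)^{-3/2}+\frac32r^2(r^2+s)^{-5/2}$, which is again convex and decreasing. With $q=2z_2^2/(r^2+2z_2^2)$, it follows that

$$\psi\ge\frac{5D_1}{2}\,\frac{1-3q/5}{(r^2+2z_2^2)^{3/2}}\ge\frac{5D_1}{2(r^2+4z_2^2)^{3/2}}=\frac{5D_1}{\sqrt\pi}\int_0^\infty dt\,\sqrt t\,e^{-t(r^2+4z_2^2)}.\tag{26}$$

Here we used $1-3q/5\ge(1+q)^{-3/2}$ for $0\le q\le1$.

The remaining step is a standard positivity argument (see Ref. [16] for sharper versions). For any $M$ points in the square, apply the Cauchy-Schwarz inequality to $\sum_ie^{-2t|{\bf r}-{\bf r}_i|^2}$ on the square enlarged by a margin $S^{1/4}$. At fixed $t$, and uniformly in the configuration,

$$\sum_{i\ne j}e^{-tr_{ij}^2}\ge[1-o(1)]\frac{\pi M^2}{tS}-M.\tag{27}$$

We average this using $\overline{\langle M^2\rangle}\ge(n_+S)^2$, insert it into Eqs. (25) and (26), and discard the range $t>\pi n_+$. The right-hand side of Eq. (25) is then at least $n_+u(n_+)$ in the limit, which proves Eq. (21). Applied to the potential $r^{-3}$, Eq. (27) gives $c\ge4\pi/3$. For a thin layer of traps in the regime (I), Eq. (21) is exact at small $y$ and overestimates $n_+$ by only 4% at large $y$.

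As an example, take $n_s=10^{11}\,{\rm cm}^{-2}$, $\epsilon_{ox}=3.9$, $T=2$ K, and $\Omega=2$. Then $z_m=63$ Å, $|\varepsilon_m|=679$ K, and $n_sr_T^2=3.07$. We confine the traps to $e^{-1/4}\le z/z_m\le e^{1/4}$, which covers 4.6 thermal widths on each side of the peak. For the value $N_t=10^{18}\,{\rm cm}^{-3}$ used in Refs. [3,6], $\kappa(T)=3.0$ and $y=5.28$.

Equation (12) applies with $Bn_s=36.1$. The bound (21) excludes every density from $n=x/r_T^2$ upward as soon as $\ln x+6.35x^{3/2}e^{-0.054x}>\ln y$. Substitution gives:

| $N_t$ (cm$^{-3}$) | $n_0/n_s$ (independent traps) | $n_+/n_s$ (bounds) |
|---|---|---|
| $10^{17}$ | 0.077 | 0.020 – 0.077 |
| $10^{18}$ | 0.77 | 0.026 – 0.18 |
| $10^{19}$ | 7.7 | 0.027 – 0.26 |
| $10^{20}$ | 77 | 0.027 – 0.34 |

A thousandfold change of $N_t$ changes $n_+$ by a factor of at most 17. The repulsion thus removes most of the sensitivity to $N_t$ criticized in Ref. [4].

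It also limits what the mechanism can achieve. With $r_s=10$ and $\Sigma$ taken at $z_2$, the second and fourth rows give $\rho\le0.1\,h/e^2$ and $\rho\le0.2\,h/e^2$. These limits hold on the whole metallic side, $\Omega\le2$. In this example, Drude scattering by traps alone cannot reach the measured critical values, even with a hundred times more traps than assumed before.

Some limitations should be kept in mind. Neglecting the gate requires the spacing of the charged traps to be smaller than $d$, which restricts the critical region in a real device. Quantum interference is not included, so Eq. (19) is the Drude input for a theory such as that of Ref. [5]. The profile (3) has been taken from Ref. [3] unchanged, although its image term has been questioned [6]. A different profile would change $z_m$, the coefficients in Eqs. (19) and (20), and possibly $\theta$. Statements (I) and (II) use only Eq. (7), and the bounds (12), (14), and (21) do not need even that.

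Finally, consider a parallel magnetic field. The repulsion does not depend on spin, so the Zeeman splitting of the traps acts only through $\Delta$ in Eq. (3), and all the results above carry over. For $y\ll1$ it multiplies $\rho$ by $\cosh(E_Z/T)$, as in Ref. [3]. For $\ln y\gg1$ and a $T$-independent $\mu$, Eq. (19) gives instead

$$\rho\simeq0.44\,r_s^{1/3}\frac h{e^2}\left\{-\delta+\frac{2T}{|\varepsilon_m|}\ln\Big[\sqrt\pi\,\kappa(T)\cosh\frac{E_Z}T\Big]\right\}^{2/3}.\tag{28}$$

To leading order, $\rho^{3/2}$ is linear in the gate voltage and, for $E_Z\gg T$, in the field. Neither slope depends on the temperature or on $N_t$. The trap mechanism can therefore be tested without knowing the trap concentration.

---

[1] S. V. Kravchenko *et al.*, Phys. Rev. B **50**, 8039 (1994); **51**, 7038 (1995).

[2] S. V. Kravchenko, V. M. Pudalov, and A. A. Shashkin, arXiv:2611.08677.

[3] B. L. Altshuler and D. L. Maslov, Phys. Rev. Lett. **82**, 145 (1999); cond-mat/9807245.

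[4] S. V. Kravchenko, M. P. Sarachik, and D. Simonian, cond-mat/9901005.

[5] B. L. Altshuler, D. L. Maslov, and V. M. Pudalov, cond-mat/9909353.

[6] T. Hörmann and G. Brunthaler, arXiv:1001.0205.

[7] S. Das Sarma and E. H. Hwang, Phys. Rev. Lett. **83**, 164 (1999); G. Zala, B. N. Narozhny, and I. L. Aleiner, Phys. Rev. B **64**, 214204 (2001); A. Punnoose and A. M. Finkel'stein, Science **310**, 289 (2005).

[8] B. Skinner, M. S. Loth, and B. I. Shklovskii, arXiv:0910.3635; B. Skinner and B. I. Shklovskii, arXiv:1007.5308.

[9] A. L. Efros, F. G. Pikus, and G. G. Samsonidze, Phys. Rev. B **41**, 8295 (1990).

[10] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).

[11] D. P. Hardin and E. B. Saff, Adv. Math. **193**, 174 (2005).

[12] OpenAI, *Universal optimality of the triangular lattice*, preprint (September 2026), github.com/openai/math.

[13] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017). This book also gives the rule for differentiating with respect to the intensity.

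[14] E. H. Lieb, J. Math. Phys. **4**, 671 (1963).

[15] S. Franz and M. Leone, J. Stat. Phys. **111**, 535 (2003).

[16] D. P. Hardin, T. J. Michaels, and E. B. Saff, arXiv:1804.05237.
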